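# Exact Return Hysteresis Loops and Return Point Memory in the Antiferromagnetic Ising Chain at Zero Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetization of the one-dimensional antiferromagnetic random field Ising model at zero temperature is obtained exactly after any number of field reversals, for any continuous distribution of the random field. A chain driven from saturation is proved to have return point memory if either its fields or its bonds are random. Arbitrarily weak disorder of both kinds together destroys this memory.

## I. Introduction

The magnetization of a slowly driven disordered magnet depends on the fields at which the drive was reversed. The standard model of this behavior is the zero-temperature random field Ising model of Sethna et al. [1]. With ferromagnetic bonds it has return point memory: closing a minor loop restores the spin configuration. Its major loop is known exactly on the chain and on the Bethe lattice [2]. Shukla obtained the return loops on the chain [3] and on the Bethe lattice [4]. Dante et al. [5] and Colaiori et al. [6] extended these solutions to any number of nested reversals. All these results use the fact that spins follow the field, in an order that does not matter.

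An antiferromagnet lacks this property, and one spin may flip three times in a single sweep. To our knowledge only the major loop of the antiferromagnetic chain has been calculated. Shukla, Roy and Ray [7] found it for narrow field distributions, and remarked that other starting states seemed to need a new idea. Kurbah and Shukla [8] treated wide distributions. Deutsch, Dhar and Narayan [9] discovered numerically that the chain has return point memory when driven from saturation, provided that only the fields or only the bonds are random. They pointed out that the proof of Ref. [1] cannot apply. They also left open whether a small amount of the second kind of disorder is tolerated. Recent work still lists the effect as one to be explained [10].

In this paper we reduce the antiferromagnetic chain exactly to a chain of two-state units, each an extended string of spins. The reduction gives the magnetization on every return loop, Eq. (13). It also proves return point memory in both cases reported in Ref. [9]. Finally, we show that there is no threshold for the loss of memory when both kinds of disorder are present.

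## II. Ordering the flips

We consider an open chain of at least three spins $s_i=\pm1$, with

$$\mathcal H=-\sum_i J_i s_is_{i+1}-\sum_i h_is_i-h\sum_i s_i,\qquad J_i<0. \tag{1}$$

A spin flips if this lowers the energy, and $h$ is held fixed until all spins are stable. Every history begins at $h=-\infty$ or $h=+\infty$.

Let $n_i=(1+s_i)/2$, and let $K_{ij}$ be twice the magnitude of the bond between neighbors $i$ and $j$. Define

$$a_i=-h_i-\tfrac12\sum_jK_{ij},\qquad b_i=a_i+\sum_jK_{ij},\qquad T_i=a_i+\sum_jK_{ij}n_j. \tag{2}$$

The net field on spin $i$ is $h-T_i$. We assume that the possible values of $T_i$ at different sites are distinct, and that $h$ does not stop or reverse exactly at one of them. This holds with probability one for continuous disorder. Reversing all spins and fields exchanges $a_i$ with $-b_i$. By this symmetry it is enough to analyze an increasing field.

We describe states by placing an arrow on each bond, where $i\to j$ means that $i$ is up before $j$. The arrows define a configuration at every field:

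$$\theta_i=a_i+\sum_{j\to i}K_{ij},\qquad n_i=\mathbf 1(h>\theta_i). \tag{3}$$

A site with two outgoing arrows is a *source*, and one with two incoming arrows is a *sink*. The arrows are *consistent* if $\theta_j>\theta_i+K_{ij}$ whenever $i\to j$. Equivalently, each arrow must point from the smaller $\theta$ to the larger when the contribution of its own bond is left out. We need two facts about consistent arrows.

**(S1)** *Every spin of (3) is stable, except a source $i$ in the window $\max(\theta_{i-1},\theta_{i+1})<h<b_i$, and a sink $i$ in the window $a_i<h<\min(\theta_{i-1},\theta_{i+1})$.*

To see this, let $i$ be up. All sites pointing to it are then up. If no site to which it points is up, then $T_i=\theta_i<h$. If exactly one such site $j$ is up, then $T_i=\theta_i+K_{ij}<\theta_j<h$. If two are up, then $i$ is a source and $T_i=b_i$. A down spin is treated symmetrically.

**(S2)** *Let $h$ increase through $h^*$, where the arrows may change. Suppose (3) is stable on both sides of $h^*$. Suppose also that the only difference is that a site $t$ with $\theta_t=h^*$ turns up and some of its neighbors, possibly none, turn down. Then the dynamics leads from the first configuration to the second.*

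Indeed, just below $h^*$ the sites pointing to $t$ are up and those to which it points are down. Hence $T_t=h^*$, and $t$ alone becomes unstable. After it flips, each of its neighbors has its final surroundings. Such a neighbor is therefore unstable precisely if it has to turn down. These flips only stabilize $t$. Every other spin has either its initial or its final surroundings throughout, and is stable in both.

## III. Starting with a saturated state

Until Sec. VI all bonds are equal, $K_{ij}=K$. We give each end of the chain a fictitious neighbor with $a=+\infty$, which is always down. Its image under the symmetry has $a=-\infty$ and is always up, and the argument covers both. We may then take $b_i=a_i+2K$ everywhere.

The words higher and lower will refer to $a_i$. A bond is *short* if the values of $a$ at its ends differ by less than $K$, and *long* otherwise. Its arrow is *normal* if it points to the higher end, and *reversed* otherwise. Consistency now takes the following form.

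**(C)** *A bond is reversed exactly when it is short, the other arrow at its lower end is incoming, and the other arrow at its higher end is outgoing.*

Each site is a *peak* (local maximum of $a$), a *valley* (local minimum), or a *slope site*. A *run* is a maximal string of consecutive slope sites joined by short bonds. We number its sites $1,\dots,\ell$ from the bottom, and call the run odd or even according to $\ell$.

Two odd runs form a *peak link* if their top sites are joined to the same peak by short bonds. They form a *valley link* if their bottom sites are joined to the same valley by short bonds. An odd run has at most one link of each kind.

We give each odd run a phase, A or B. A peak link is *closed* if both its runs are in A. A valley link is closed if both are in B. All arrows are taken to be normal except those on the following bonds:

- $(1,2),(3,4),\dots,(\ell-1,\ell)$ in an even run;
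- $(1,2),(3,4),\dots,(\ell-2,\ell-1)$ in an odd run in phase A;
- $(2,3),(4,5),\dots,(\ell-1,\ell)$ in an odd run in phase B;
- both bonds at the peak or valley of a closed link.

These arrows satisfy (C). A reversed bond inside a run lies between two normal bonds. A reversed bond of a closed link lies between a normal bond and the other reversed bond of that link. In both cases the conditions in (C) hold. A normal bond inside a run adjoins a reversed bond of the run. Any other short normal bond ends at a peak or valley whose other bond is normal. In both cases the conditions fail, as required.

Assign to each odd run the fields

$$u=\max(a_{\ell-2}+2K,\ a_\ell+K),\qquad d=\min(a_3,\ a_1+K), \tag{4}$$

with $u=d=a_1+K$ when $\ell=1$. Let $x$ and $y$ be the values of $a$ on either side of the peak or valley of a link, and assign to the link the field

$$U=\max(x,y)+2K\ \ \text{(peak)},\qquad D=\min(x,y)\ \ \text{(valley)}. \tag{5}$$

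For any run and its links, $D<d\le u<U$. We let the phases evolve by these rules:

- The two runs of a closed peak link switch together to B when $h$ rises through $U$. Any other run in A switches when $h$ rises through $u$.
- The two runs of a closed valley link switch together to A when $h$ falls through $D$. Any other run in B switches when $h$ falls through $d$.

All runs are in A at $h=-\infty$ and in B at $h=+\infty$. A closed link opens only when both its runs switch. Thus the threshold of a run cannot decrease while it stays in A, and cannot increase while it stays in B. It follows that $h$ is always below the threshold of every run in A and above that of every run in B.

We now show that these rules reproduce the spin dynamics. First we check that (3) is stable. Call a slope site *free* if both its bonds are normal. A free site is either the top of a run in A or the bottom of a run in B, with no closed link at that end.

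Suppose a source $i$ has a nonempty window, and let $j$ be a higher neighbor. The inequality $\theta_j<a_i+2K$ requires that the bond be short and that $j$ not be a sink. So $j$ is free. This leaves three possibilities.

1. The source is a peak. Its link is closed, and the window begins at $U$.
2. The source is a slope site. It lies just below the free site $j$ in the same run. Hence it is site $\ell-1$ of a run in A with no closed link, and the window begins at $u$.
3. The source is a valley between two free sites. These belong to a link that is not closed, so one of the two runs is in A. That run has its free site at the bottom, so $\ell=1$. The window begins no lower than its threshold $u$.

In each case $h$ is below the window. The windows of sinks are avoided by symmetry, and (S1) gives stability. Between switches, (S2) therefore shows that the spins follow (3). It remains to check (S2) at each kind of switch, by comparing the old and new arrows just above the threshold.

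*A joint switch at $U$.* The higher of the two top sites turns up at $U$. Every site of both runs has $b\le U$, so it is up with either set of arrows. The peak changes from a source to a sink and turns down.

*A single switch at $u$, with $\ell\ge3$.* Site $\ell-2$ or site $\ell$ turns up at $u$. Sites $1,\dots,\ell-2$ and $\ell$ are then up with either set of arrows. Site $\ell-1$ becomes a sink, and it turns down because $u<a_{\ell-1}+2K$.

Either of these switches may close a valley link at the bottom of a switching run. This changes no spin. We have $h>a_1+2K$, so the valley is up in any case. The site beyond it has $\theta\le a+K$, which is smaller than $b$ at the valley, so it is up too.

*A single switch with $\ell=1$.* The site turns up at $a_1+K$. The arrows change only if a valley link closes. In that case the partner run is already in B. Let $z$ be the value of $a$ at its bottom site. We claim that $z<a_1$.

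Since the partner last entered B, our run has always been in A, for otherwise the link would have closed and could not have opened. In particular the partner entered B by a switch, at a field of at least $z+K$. Our run had no closed peak link at that moment, since it could only have left one by switching. Its threshold $a_1+K$ therefore exceeded that field, which proves the claim. Both neighbors of the valley are thus up with either set of arrows. The valley becomes a sink and turns down, because its bond to site 1 is short.

We have proved the following result. *Throughout any history that starts from saturation, the spin configuration is given by (3), with arrows fixed by the phases and phases evolving by the rules above. In particular, no avalanche involves more than two spins.*

## IV. Reversing the applied field

Consider a nested history

$$H_0=-\infty,\qquad H_2\le H_4\le\dots\le H_3\le H_1,$$

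in which sweep $k$ takes the field from $H_{k-1}$ to $H_k$. Odd sweeps ascend and even sweeps descend. A start from positive saturation corresponds to $H_1=+\infty$. The runs have two properties.

**(M1)** *A run that does not switch in sweep $k$ does not switch in any later sweep.*

It suffices to consider sweep $k+1$. For $k=1$ the run is in A and cannot switch in a descent. Otherwise we may suppose, by symmetry, that sweep $k+1$ ascends and the run is in A. It was then in A at $H_{k-1}$, so its threshold exceeded $H_{k-1}\ge H_{k+1}$. The threshold has not decreased since.

**(M2)** *If $H_{k+1}=H_{k-1}$, a run that switches in sweep $k$ switches back in sweep $k+1$.*

Again let sweep $k+1$ ascend. By (M1) the run switched in sweep $k-1$, so $u<H_{k-1}$. This is enough unless it has a closed peak link at the start of sweep $k+1$. In that case its partner was also in A at the start of sweep $k-1$. Had the partner been in B, it would not have switched in that sweep, and by (M1) it would still be in B. The two runs therefore switched jointly, and $U<H_{k-1}$.

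Together, (M1) and (M2) show that returning to $H_{k-1}$ restores every phase, and hence every spin. If the field continues beyond $H_{k-1}$, the chain evolves as though the excursion had not occurred. As in the Preisach model [11], we may erase each loop when it closes, and this reduces any history to a nested one.

*The antiferromagnetic random field chain, driven from saturation, therefore has exact return point memory for every generic realization of its fields.*

## V. Reversing the field any number of times

Let the fields be independent, and let $F$ be the common continuous distribution function of the $a_i$. We want the magnetization at $h=H_N$ after $N$ nested sweeps. The case $N=1$ is the major loop, while $N=2$ and $3$ give the two halves of a return loop.

Call an odd run *alive* at sweep $k$ if it has switched in every earlier sweep. We append a fictitious sweep $N+1$ in which nothing switches. Formally, we put $H_{N+1}=+\infty$ for odd $N$ and $H_{N+1}=-\infty$ for even $N$. We also put $H_{-1}=+\infty$.

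A peak link is *due* at an odd sweep $k$ if $H_k<U<H_{k-2}$. A valley link is due at an even sweep $k$ if $H_{k-2}<D<H_k$. A link is due at most once, and it *locks* if both its runs are alive at that sweep.

Suppose both runs of a peak link are alive at an odd sweep $k$. Then $U<H_{k-2}$, so either both switch, or the link locks and both stay in A for good. This has two consequences, which hold symmetrically for valley links.

- The links closed at the end are exactly those that have locked. For if both runs end in A, both were alive at the first odd sweep in which one of them failed to switch.
- A run alive at an odd sweep $k$ switches exactly when $u<H_k$ and its peak link, if any, does not lock at $k$. For a partner that is no longer alive must be frozen in B.

We next separate the two ends of a run. A run *fails its upper test* at an odd sweep $k$ if $u>H_k$. It also fails if its peak link is due at $k$ and the partner has passed all its lower tests before $k$. Lower tests at even sweeps are defined symmetrically.

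By induction on $k$, a run is alive at sweep $k$ exactly when it has passed all its earlier tests. The only point to check is that the partner across a peak link due at $k$ has automatically passed its earlier upper tests. This holds because its $u$ is below $U<H_{k-2}$, and the link was not due before.

Upper tests involve only the run and the chain beyond its top. Lower tests involve only the run and the chain beyond its bottom. Given the values $x_1<\dots<x_\ell$ of $a$ on the run, the two sets of tests are therefore independent. This is the same kind of conditional independence that underlies Refs. [2–8].

Given a site with $a=x$, the probabilities that the chain on a specified side ends a run there, at the top or at the bottom respectively, are

$$\Omega_0(x)=1-F(x+K)+\int_x^{x+K}F\,dF,\qquad \Omega_1(x)=F(x-K)+\int_{x-K}^{x}(1-F)\,dF. \tag{6}$$

In each expression the first part accounts for a long bond, and the integral for a short bond to a peak or valley.

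For even $k$, let $\Omega_k(x)$ be the probability that an odd run ends at the top in this way and its peak link causes no failed test before sweep $k$. For odd $k$, define $\Omega_k$ likewise at the bottom. Including the conditions on $u$ and $d$, the weight for passing all tests at one end before sweep $k$ is

$$S_k=\begin{cases}\Omega_k(x_1)\,\mathbf 1(d>H_{k-1}),&k\text{ odd},\\ \Omega_k(x_\ell)\,\mathbf 1(u<H_{k-1}),&k\text{ even}.\end{cases} \tag{7}$$

Let $\int_\ell$ denote integration over the region $0<x_{j+1}-x_j<K$. Given that the neighbor of a peak or valley has the value $y$, the probability that it begins an odd run which has passed the tests at its far end is

$$Q_k(y)=\sum_{\ell\ \mathrm{odd}}\begin{cases}\displaystyle\int_\ell S_k\,dF(x_1)\cdots dF(x_{\ell-1})\Big|_{x_\ell=y},&k\text{ odd},\\[2mm] \displaystyle\int_\ell S_k\,dF(x_2)\cdots dF(x_\ell)\Big|_{x_1=y},&k\text{ even}.\end{cases} \tag{8}$$

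The term $\ell=1$ involves no integration. Three consecutive values $x,v,y$ have the shape of a link due at sweep $k$ when $\Lambda_k=1$, where

$$\Lambda_k=\begin{cases}\mathbf 1\big(\max(x,y)<v<\min(x,y)+K\big)\,\mathbf 1(H_k<U<H_{k-2}),&k\text{ odd},\\ \mathbf 1\big(\max(x,y)-K<v<\min(x,y)\big)\,\mathbf 1(H_{k-2}<D<H_k),&k\text{ even}.\end{cases} \tag{9}$$

Since a link is due only once, failures caused by it at different sweeps are disjoint events. Hence

$$\Omega_{k+1}(x)=\Omega_{k-1}(x)-\iint\Lambda_k(x,v,y)\,Q_k(y)\,dF(v)\,dF(y). \tag{10}$$

Equations (6)–(10) determine all these functions explicitly, one sweep at a time.

A link locks at sweep $k$ with weight $\Lambda_kQ_k(x)Q_k(y)$. A run switches in sweep $k$ with weight $S_kS_{k+1}$. The weight for it to end in phase B is therefore

$$W=\sum_{k=1}^{N}(-1)^{k-1}S_kS_{k+1}. \tag{11}$$

It remains to count the up spins in (3). Put $\chi_p(x)=\mathbf 1(h>x+pK)$, and begin with all arrows normal. The count changes by $g$ when a bond $x<y$ inside a run is reversed, and by $\Gamma_k$ when a link locked at sweep $k$ is closed:

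$$\begin{aligned}g(x,y)&=\chi_2(x)-\chi_1(x)+\chi_0(y)-\chi_1(y),\\ \Gamma_k&=\chi_0(v)-\chi_2(v)+\sum_{z=x,y}[\chi_2(z)-\chi_1(z)]\quad(k\text{ odd}),\\ \Gamma_k&=\chi_2(v)-\chi_0(v)+\sum_{z=x,y}[\chi_0(z)-\chi_1(z)]\quad(k\text{ even}).\end{aligned} \tag{12}$$

These changes add, because no site takes part in two of them. The magnetization per spin is $m=2P-1$, where

$$\begin{aligned}P={}&\int\big[(1-F)^2\chi_0+2F(1-F)\chi_1+F^2\chi_2\big]\,dF\\ &+2\iint_{0<y-x<K}Q_1(x)\,[1-F(y)]\,g(x,y)\,dF(x)\,dF(y)\\ &+2\sum_{\ell=3,5,\dots}\int_\ell W\sum_{j=1}^{\ell-1}(-1)^j g(x_j,x_{j+1})\,dF(x_1)\cdots dF(x_\ell)\\ &+\sum_{k=1}^{N+1}\iiint\Lambda_k\,\Gamma_k\,Q_k(x)\,Q_k(y)\,dF(x)\,dF(v)\,dF(y).\end{aligned} \tag{13}$$

The first line counts valleys, slope sites and peaks with normal arrows. The second reverses the bonds $(1,2),(3,4),\dots$ of every run. The third corrects for runs in phase B, and the fourth accounts for closed links. The factors of 2 count the two directions in which a run can rise.

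The series converge factorially, because $\ell$ independent values are increasing with probability $1/\ell!$. After $N$ sweeps a spin depends on only finitely many runs. By the ergodic theorem, (13) thus gives the magnetization of almost every realization in the limit of a long chain.

The integrals become elementary when the support of $F$ has width at most $K$. The major loop then consists of three ramps [7]. Using $F(x)\in[0,1]$ itself as the variable, Eqs. (6) and (8) give $Q_1(x)=1-e^{-x}$.

Suppose $H_1$ lies below the third ramp. Every peak link locks in the first sweep, and only runs with $\ell=1$ ever switch. For all even $k\ge2$, Eq. (10) gives

$$\Omega_k(x)=\Omega(x)\equiv1+e^{-1}-x-e^{-x}.$$

Define

$$I(r,s)=\int_r^s\!\!\int_r^s\min(x,y)\,\Omega(x)\,\Omega(y)\,dx\,dy,$$

with $I=0$ for $r\ge s$. Put $r=F(h-K)$, $s=\min\{F(h),F(H_1-K)\}$ and $t=F(H_2)$.

Only the valley links now depend on the history. A locked valley link contributes $+1$ if both its run sites have $a<h<a+K$. It contributes $-1$ if both have $a+K<h$, and zero otherwise. The contributions $-1$ are the same on every branch. The ascending branch $m$, the first return $m'$ and the second return $m''$ are therefore

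$$\begin{aligned}m(h)&=-e^{-2F(h)}+2\big[e^{-2}-\Omega(r)^2-I(0,r)\big],\\ m'(h)&=m(h)+2I(r,s),\\ m''(h)&=m'(h)-2I(\max(r,t),s).\end{aligned} \tag{14}$$

The first line can be compared with known results. It gives $-e^{-2}$ on the first plateau and $\frac9{10}-\frac76e^{-1}-\frac83e^{-2}$ on the second, exactly as in Ref. [7].

The longer runs enter on the third ramp. Put $q=F(h-2K)$, $R(x)=x-1+e^{-x}$ and $Z(x)=\int_x^1\Omega$. Equation (13) with $N=1$ becomes

$$1-P=\int_q^1\Big\{x^2+(1-x)^2(1-e^{-x})+[R(x)-R(q)]^2+Z(x)^2+2R(q)Z(x)\Big\}dx .$$

At $q=1/2$ this gives $m=0.3516$, as does the expression for that ramp in Ref. [7].

## VI. Making the bonds random

First take random bonds and $h_i=0$, so that $a_i=-b_i$. We no longer use fictitious end sites. Let the bond $(i,j)$ have adjoining bonds $K'$ at $i$ and $K''$ at $j$, with zero for a missing bond.

Consistency compares $\pm K'$ with $\pm K''$, where the plus sign belongs to an incoming arrow. The stronger adjoining bond decides the comparison. Since $b_i-b_j=(K'-K'')/2$, the arrows are consistent exactly when the end of each bond with the larger $b$ is a source or a sink.

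Cut the chain into *blocks* at the local minima of $b$. Adjacent blocks share a boundary site, and each block has one local maximum $c$, its center. Consistent arrows alternate within each block. We say that the block is in phase A if its center is a source, and in phase B if it is a sink.

Only a center can have a nonempty window. Any other source $i$ has a neighbor $j$ with larger $b$, and this neighbor is a sink with $\theta_j=b_j>b_i$. The same holds symmetrically for sinks.

Let a block switch to B as soon as both neighbors of its center are up, and to A as soon as both are down. By (S1), configuration (3) is then stable.

At a switch to B the center turns down, because $h<b_c$. Every other site of the block, including its two boundary sites, is up with either set of arrows. To check this, take a neighbor $j$ of the center. If $j$ is a boundary site, the switch lowers $\theta_j$. Otherwise $j$ is a sink, so $h>b_j$, and all further sites on that side of the block have smaller $b$.

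A switch thus changes no neighbor of any center, and cannot cause another switch. Two blocks may switch together when their common site turns up. In all cases (S2) applies, so the phases reproduce the spin dynamics.

We now verify (M1) for blocks. Suppose a block $X$ switches in sweep $k+1$ but not in sweep $k$, with $k$ as small as possible. As before $k\ge2$, and we may suppose that sweep $k+1$ ascends. Then $X$ is in A throughout sweeps $k-1$ and $k$. Some neighbor $w$ of its center has $\theta_w>H_{k-1}$ at the end of sweep $k-1$.

While $X$ stays in A, $\theta_w$ can change only if $w$ is shared with a block $Y$ that switches. Now $Y$ did not switch in sweep $k-1$, for that would have left $w$ up. By the minimality of $k$ it did not switch in sweep $k$. Nor can it switch in sweep $k+1$ while $w$ is down. Hence $w$ stays down and $X$ cannot switch, a contradiction.

For (M2), suppose that $X$ switches in sweeps $k-1$ and $k$, but fails to switch in the ascending sweep $k+1$ to $H_{k-1}$. Some neighbor $w$ of its center then ends with $\theta_w>H_{k-1}$. But $w$ was up when $X$ switched in sweep $k-1$. So $w$ is shared with a block $Y$ whose phase has changed since then, and by (M1) $Y$ also switched in sweep $k-1$.

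If $w$ is not adjacent to the center of $Y$, that switch required $h>b_w$. If it is adjacent, then $w$ was a sink when the first of the two blocks switched, and again $h>b_w$. In both cases $\theta_w\le b_w<H_{k-1}$, a contradiction. *The random bond chain without random fields, driven from saturation, therefore also has exact return point memory.*

Finally, let the bonds and fields be independent and both continuously distributed. Suppose that the support of the field distribution contains an interval, however short. Choose a bond strength $K>0$ in the support of the bond distribution, and a number $\delta<K/4$ with $3\delta$ smaller than the length of the interval. The support has no isolated points, so we can choose $K$ and $\delta$ such that it also contains $K+10\eta$ for some $0<\eta<\delta/10$.

Give every bond touching the sites $-1,\dots,7$ the strength $K$, except $K_{45}=K+10\eta$. Up to a common shift, which can be absorbed in $h$, the allowed fields include a choice with

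$$(a_{-1},a_0,\dots,a_7)=(\delta,\ 2\delta,\ \eta,\ 0,\ 3\eta,\ -\eta,\ 4\eta,\ 2\delta,\ \delta).$$

Lower $h$ from $+\infty$. Sites 0 and 6 turn down first, at $2K+2\delta$. Sites $-1$ and 7 remain up at least until $h=K+\delta$. Site 0 therefore stays down as long as site 1 is up, and site 6 as long as site 5 is up. Site 6 is also down for $h<2\delta$. The occupation numbers of sites 1 to 5 evolve as

$$11111\xrightarrow{\,2K+9\eta\,}11101\xrightarrow{\,2K\,}10101\xrightarrow{\,4\eta\,}10100\xrightarrow{\,3\eta\,}10010 .$$

Reverse the field at $2\eta$ and raise it to $K+\eta/2$. Site 2 turns up at $h=K$ and forces site 1 down, giving $01010$. Sites 1, 3 and 5 now have thresholds of at least $K+\eta$, whatever the rest of the chain does. Sites 2 and 4 have thresholds $0$ and $-\eta$. On returning to $h=2\eta$ we therefore find $01010$ instead of $10010$.

This sequence depends on finitely many strict inequalities, so it occurs with positive probability. *For any such pair of distributions, however narrow, there is a loop after which a positive fraction of the spins of a long chain fail to return.* This answers the question left open in note 8 of Ref. [9].

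## VII. Concluding remarks

The return loops of the one-dimensional random field Ising model are now known for antiferromagnetic as well as ferromagnetic coupling, after any number of reversals. The antiferromagnetic chain stores its history in the phases of extended strings of spins. Only states of this special form are reached from saturation, which explains how return point memory can hold for them while failing for other stable states [9].

Our proofs concern open chains and their infinite-length limit. The return loops with simultaneous bond and field disorder remain to be calculated, as do those of antiferromagnets with higher coordination number.

## References

[1] J. P. Sethna, K. Dahmen, S. Kartha, J. A. Krumhansl, B. W. Roberts and J. D. Shore, Phys. Rev. Lett. **70**, 3347 (1993).

[2] D. Dhar, P. Shukla and J. P. Sethna, J. Phys. A **30**, 5259 (1997).

[3] P. Shukla, Phys. Rev. E **62**, 4725 (2000); cond-mat/0004125.

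[4] P. Shukla, Phys. Rev. E **63**, 027102 (2001).

[5] L. Dante, G. Durin, A. Magni and S. Zapperi, Phys. Rev. B **65**, 144441 (2002).

[6] F. Colaiori, A. Gabrielli and S. Zapperi, Phys. Rev. B **65**, 224404 (2002).

[7] P. Shukla, R. Roy and E. Ray, Physica A **275**, 380 (2000) and **276**, 365 (2000); cond-mat/9910021 and cond-mat/9910169.

[8] L. Kurbah and P. Shukla, arXiv:1104.0586 (2011).

[9] J. M. Deutsch, A. Dhar and O. Narayan, Phys. Rev. Lett. **92**, 227203 (2004). We refer to the version cond-mat/0310484.

[10] N. Croce, H. Salahshoor and D. Z. Rocklin, arXiv:2605.23781 (2026).

[11] I. D. Mayergoyz, *Mathematical Models of Hysteresis* (Springer, New York, 1991).
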